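\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cM}{\mathcal{M}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\rem}{rem}

\begin{document}

\title[Zero-sequences up to bounded perturbation]{Zero-sequences of solutions of complex differential equations up to bounded perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zero-sequences of solutions of $f''+Af=0$ are characterized, up to a bounded perturbation, in terms of the growth of $A$. The main result turns any sequence in the unit disc with finite exponent of convergence into a zero-sequence by moving its points a bounded hyperbolic distance. It bounds $A$ pointwise by a weighted count of the points, and assumes no separation or density condition.

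Converses to the theorems of Schwarz and Pommerenke follow. The bounded perturbations of zero-sequences are the finite unions of separated sequences when $(1-|z|^2)^2|A(z)|$ is required to be bounded, and the Blaschke sequences when $|A|^{1/2}$ is required to be integrable. Similar descriptions hold for weighted Bergman spaces, and for growth spaces, where the size of the perturbation is of optimal order. In the plane, sequences of infinite exponent of convergence are prescribed in the same sense by entire coefficients of finite order.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be the unit disc $\D$ or the complex plane $\C$, and write $\cH(\Omega)$ for the space of analytic functions in $\Omega$. Our subject is the inverse problem of oscillation theory for
\begin{equation}\label{eq:de}
f''+Af=0.
\end{equation}
Given $X\subset\cH(\Omega)$, the problem is to describe the family $\cZ(X)$ of zero-sequences of non-trivial solutions of \eqref{eq:de} with $A\in X$. In $\D$, the usual choices of $X$ are the growth spaces $H^\infty_\alpha$ and the Bergman spaces $A^p_\alpha$, defined by
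\[
\|A\|_{H^\infty_\alpha}=\sup_{z\in\D}\,(1-|z|^2)^\alpha|A(z)|<\infty,\qquad
\int_\D|A(z)|^p(1-|z|^2)^\alpha\,dm(z)<\infty,
\]
respectively, where $m$ is the area measure.

The growth of $A$ limits the number of zeros. Schwarz \cite{Sch} proved that the sequences in $\cZ(H^\infty_2)$ are hyperbolically separated. Pommerenke \cite{P} proved that all solutions belong to the Nevanlinna class if $A\in A^{1/2}_0$. In that case \eqref{eq:de} is Blaschke-oscillatory, that is, all its zero-sequences satisfy $\sum_n(1-|z_n|)<\infty$. If $A$ is entire of order $\rho$, then the logarithm of the counting function of the zeros has order at most $\rho$. See \cite{BL,CGHR,H13,HR} for more results in this direction. We ask whether such bounds are the only restrictions:
\begin{itemize}
\item[(Q)] If a sequence has no more points than the growth of the coefficient permits, is it, at least approximately, the zero-sequence of a solution?
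\end{itemize}

When the growth of $A$ is unrestricted, any discrete sequence of distinct points can be prescribed, as \v Seda \cite{Se} showed in $\C$. Entire coefficients of finite order were studied by Bank \cite{B}, Sauer \cite{Sa}, and Heittokangas and Laine \cite{HL}, for sequences of finite exponent of convergence. Results in $\D$ can be found in \cite{CS,GH,H05}. The closest one to ours is due to Gr\"ohn \cite{G}. He showed that any separated sequence of upper uniform density less than one is contained in a member of $\cZ(H^\infty_2)$. He also identified the uniformly separated sequences as the zero-sequences of those equations for which $|A(z)|^2(1-|z|^2)^3\,dm(z)$ is a Carleson measure.

These constructions look for $f=ge^h$, where $g$ has the required zeros and $h$ solves a linear interpolation problem. They are therefore confined to sequences sparse enough for interpolation, which leaves a wide gap. For example, the necessary condition for $A\in H^\infty_\alpha$, $\alpha>2$, allows about $(1-|z|)^{1-\alpha/2}$ zeros within unit hyperbolic distance from $z$, whereas an interpolating sequence for a growth space has boundedly many points there. We close this gap by a non-linear construction.

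\section{Results}

The answer to (Q) is affirmative in $\D$ and in $\C$, and the word ``approximately'' cannot be omitted. All sequences below are free of accumulation points in $\Omega$, but their points may be repeated. We write $x\lesssim y$ if $x\le Cy$ for a constant $C$, and $x\simeq y$ if $x\lesssim y\lesssim x$.

\subsection{Zero-sequences in the unit disc}

Let $d$ be the hyperbolic distance, normalized by $d(0,z)=\log\frac{1+|z|}{1-|z|}$. A sequence is separated if the mutual distances of its points are bounded away from zero. An \emph{$R$-perturbation} of $\Lambda=\{z_n\}$ is a sequence $\{z_n'\}$ such that $d(z_n,z_n')\le R$ for all $n$. A \emph{bounded perturbation} is an $R$-perturbation for some $R<\infty$. For real $\mu$ and $\nu$, set
\[
K_{\mu,\nu}(z,\zeta)=\frac{(1-|z|^2)^\mu(1-|\zeta|^2)^\nu}{|1-\overline\zeta z|^{\mu+\nu}},\quad z,\zeta\in\D.
\]

\begin{theorem}\label{th:main}
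Let $0<\sigma\le s<\infty$, and let $\Lambda=\{z_n\}\subset\D$ be any sequence for which $\sum_n(1-|z_n|)^s<\infty$. Define
\[
\omega(z)=\sum_nK_{1-\sigma,s}(z,z_n),\quad z\in\D.
\]
Then some $5/\sqrt\sigma$-perturbation of $\Lambda$ is the zero-sequence of a solution of \eqref{eq:de}, where $A\in\cH(\D)$ satisfies
\begin{equation}\label{eq:main}
(1-|z|^2)^2|A(z)|\le C\big(\omega(z)+\omega(z)^2\big),\quad z\in\D.
\end{equation}
The constant $C$ depends only on $\sigma$ and $s$.
\end{theorem}

The function $\omega$ is a smoothed count of the points of $\Lambda$ near $z$. Roughly speaking, a cluster of $N$ zeros requires a coefficient of size $N^2$, and by Lemma~\ref{le:count} below no smaller size is possible.

The idea of the proof is as follows. For $A=-f''/f$ to be analytic, $f''$ must vanish at the zeros of $f$. Following Stieltjes \cite[Section~6.7]{Sz}, this means that unit charges placed at the zeros are in equilibrium in an external field. The earlier constructions fix the charges and solve for the field. We fix a field which vanishes on a lattice, and let the charges move. Near a simple zero of the field, $N$ charges can rest at the zeros of a rescaled Hermite polynomial, provided that the strength of the field is a large multiple of $N$. The Brouwer degree shows that these equilibria survive the interaction between the clusters, with bounds independent of $N$. The picture of charges condensing at critical points of a complex potential is familiar from matrix models \cite{DV}; see also \cite{MR} for the related Heine--Stieltjes theory.

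Divide the annulus $2^{-k-1}<1-|z|\le2^{-k}$, $k\ge0$, into $2^k$ congruent polar rectangles $Q$, and put $\ell(Q)=2^{-k}$. Let $N(Q)$ be the number of points of $\Lambda$ in $Q$.

\begin{theorem}\label{th:desc}
The following statements hold for any sequence $\Lambda\subset\D$.
\begin{enumerate}
\item[\rm(a)] Let $\psi\colon[0,1)\to[1,\infty)$ be non-decreasing, with $\psi(\frac{1+r}2)\lesssim\psi(r)$. Some bounded perturbation of $\Lambda$ is the zero-sequence of a solution of \eqref{eq:de} with $(1-|z|^2)^2|A(z)|\lesssim\psi(|z|)^2$ if and only if
\[
\sup_Q\,\frac{N(Q)}{\psi(1-\ell(Q))}<\infty.
\]

\item[\rm(b)] Let $2\le\alpha<\infty$. Some bounded perturbation of $\Lambda$ belongs to $\cZ(H^\infty_\alpha)$ if and only if $\sup_QN(Q)\,\ell(Q)^{\alpha/2-1}<\infty$. In this case an $8/\sqrt\alpha$-perturbation suffices.

\item[\rm(c)] Let $0<p<\infty$ and $\alpha>\max\{p-1,2p-2\}$. Some bounded perturbation of $\Lambda$ belongs to $\cZ(A^p_\alpha)$ if and only if
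\[
\sum_QN(Q)^{2p}\,\ell(Q)^{\alpha+2-2p}<\infty.
\]
\end{enumerate}
\end{theorem}

If $\alpha<2$ in (b), or $\alpha\le2p-2$ in (c), then all zero-sequences are finite by \cite[Theorem~1]{Sch}. The only Bergman spaces left untreated are thus those with $p<1$ and $2p-2<\alpha\le p-1$. Three special cases deserve a separate statement.

\begin{corollary}\label{co:classical}
Let $\Lambda=\{z_n\}\subset\D$.
\begin{enumerate}
\item[\rm(a)] $\Lambda$ has a bounded perturbation in $\cZ(H^\infty_2)$ if and only if it is a finite union of separated sequences.

\item[\rm(b)] $\Lambda$ has a bounded perturbation which is a zero-sequence of a Blaschke-oscillatory equation if and only if $\sum_n(1-|z_n|)<\infty$. The coefficient can be chosen from $A^{1/2}_0$.

\item[\rm(c)] Let $R>0$ be arbitrarily small. Then $\Lambda$ has an $R$-perturbation in $\cZ(\bigcup_\alpha H^\infty_\alpha)$ if and only if $\sum_n(1-|z_n|)^s<\infty$ for some $s$.
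\end{enumerate}
In {\rm(a)} and {\rm(b)} a $6$-perturbation suffices.
\end{corollary}

Part (a) is quantitative. If we put $N$ points in every $Q$, we obtain a coefficient with $\|A\|_{H^\infty_2}\lesssim N^2$ and a zero-sequence of lower uniform density $\gtrsim N$. Conversely, Lemma~\ref{le:count} bounds the upper uniform density by a constant multiple of $1+\|A\|_{H^\infty_2}^{1/2}$. For comparison, the zero-sequences constructed in \cite{G} have density less than one, and the upper bound given there grows like $\|A\|_{H^\infty_2}$.

We do not obtain an exact description of $\cZ(H^\infty_\alpha)$. The next result shows that the counting condition alone cannot give one, and that the order $\alpha^{-1/2}$ in Theorem~\ref{th:desc}(b) is best possible.

\begin{proposition}\label{pr:sharp}
There is an absolute constant $c>0$ such that, for each $2\le\alpha<\infty$, some separated sequence has no $c/\sqrt\alpha$-perturbation in $\cZ(H^\infty_\alpha)$.
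\end{proposition}

\subsection{Zero-sequences in the plane}

Let $n(r,\Lambda)$ be the number of points of $\Lambda$ in $|z|\le r$, and let $M(r,A)$ be the maximum modulus of $A$.

\begin{theorem}\label{th:plane}
Let $0<\rho,\tau<\infty$, and let $\Lambda=\{z_n\}\subset\C$ satisfy
\[
\limsup_{r\to\infty}\,r^{-\rho}\log n(r,\Lambda)<\tau.
\]
Then there is an entire function $A$ with
\begin{equation}\label{eq:type}
\limsup_{r\to\infty}\,r^{-\rho}\log M(r,A)\le2\tau
\end{equation}
such that \eqref{eq:de} has a solution whose zero-sequence $\{z_n'\}$ satisfies
\[
|z_n'-z_n|\lesssim(1+|z_n|)^{1-\rho/2}.
\]

Conversely, if \eqref{eq:type} holds, then every zero-sequence $\Lambda'$ of \eqref{eq:de} satisfies $\limsup_{r\to\infty}r^{-\rho}\log n(r,\Lambda')\le\tau$.
\end{theorem}

In particular, fix any $k>0$. A sequence can be moved by $O(|z_n|^{-k})$ onto a zero-sequence for some coefficient of finite order if and only if $\log n(r,\Lambda)$ has finite order. This should be compared with \cite{B,HL,Sa}, where $n(r,\Lambda)$ itself has finite order.

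\subsection{Locally univalent functions}

If $f$ and $\widetilde f$ are linearly independent solutions of \eqref{eq:de}, then $w=\widetilde f/f$ is locally univalent, its poles are the zeros of $f$, and its Schwarzian derivative is $S_w=2A$. Corollary~\ref{co:classical} and Pommerenke's theorem therefore give:

\begin{corollary}
Every Blaschke sequence has a $6$-perturbation which is the sequence of poles of a locally univalent meromorphic function of bounded characteristic in $\D$. Every finite union of separated sequences has a $6$-perturbation which is the sequence of poles of a locally univalent meromorphic function $w$ with $S_w\in H^\infty_2$.
\end{corollary}

\section{Proofs of the results}

Euclidean discs are denoted by $D(a,r)$. Two elementary facts about \eqref{eq:de} will be used repeatedly. First, along a line segment of direction $e^{i\theta}$,
\begin{equation}\label{eq:convex}
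\big(|f|^2\big)''=2|f'|^2-2\Re\big(e^{2i\theta}A\big)|f|^2.
\end{equation}
Second, if $\varphi$ is an automorphism of $\D$, then $(f\circ\varphi)(\varphi')^{-1/2}$ solves the equation with coefficient $(A\circ\varphi)(\varphi')^2$. This transformation preserves the quantity $(1-|z|^2)^2|A(z)|$.

We start with an a priori bound for a single cluster.

\begin{lemma}\label{le:apriori}
Let $1\le N\le T/100$, and let $U$ be analytic in $|x|\le2$ with $|U(x)+Tx|\le T/100$. Let $P$ be a polynomial of degree $N$ whose zeros lie in $|x|\le1/2$. If $(P''+2UP')/P$ has no poles, then the zeros of $P$ are simple and lie in $|x|<2/5$.
\end{lemma}

\begin{proof}
Write $\eta=1/100$. The zeros are simple, since $P$ solves a second order linear equation with analytic coefficients. At each zero $\zeta$ we have $P''(\zeta)+2U(\zeta)P'(\zeta)=0$, that is,
\[
U(\zeta)+\sum_{\zeta'\ne\zeta}\frac1{\zeta-\zeta'}=0,
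\]
where $\zeta'$ runs over the other zeros. If $\zeta$ has the largest imaginary part, then every term of the sum has non-positive imaginary part. Hence $\Im U(\zeta)\ge0$, which gives $\Im\zeta\le\eta$. The hypotheses are invariant under replacing $P(x)$ and $U(x)$ by $P(-x)$ and $-U(-x)$. Thus all zeros satisfy $|\Im\zeta|\le\eta$.

Let $F=P\exp\int U$ and $u=F'/F=P'/P+U$. Then $F''=qF$, where $q=u'+u^2=(P''+2UP')/P+U'+U^2$ is analytic. On $|x|=1$ we have
\[
|u+Tx|\le2N+\eta T\le3\eta T,\qquad|u'|\le4N+T+\eta T\le\eta(1+5\eta)T^2,
\]
where the last step uses $T\ge1/\eta$. Consequently $|q-T^2x^2|\le8\eta T^2$ on $|x|=1$, and by the maximum principle also on $|x|\le1$.

Suppose that $P(\zeta)=0$ and $\Re\zeta\ge1/3$. Consider the horizontal segment which runs to the right from $\zeta$ to the unit circle. On it $\Re q\ge T^2(1/9-\eta^2-8\eta)>0$, so $|F|^2$ is convex by \eqref{eq:convex}. Since $|F|^2$ vanishes at the left end, it is non-decreasing. At the right end, however, its derivative is $2|F|^2\Re u<0$. This contradiction and the symmetry show that $|\Re\zeta|<1/3$ for all zeros.
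\end{proof}

The next result is the common core of Theorems~\ref{th:main} and~\ref{th:plane}.

\begin{proposition}\label{pr:split}
Let $D_j=D(a_j,2r_j)$ be a locally finite family of discs in $\Omega$ whose closures are pairwise disjoint and contained in $\Omega$, and let $N_j\ge1$ be integers. Let $k_j(z,\zeta)$ be continuous for $z\in\Omega$ and $|\zeta-a_j|\le r_j/2$, analytic in $z$, and such that $k_j(\zeta,\zeta)=1$. Suppose that
\[
S(z)=\sum_jN_j\max_{|\zeta-a_j|\le r_j/2}\left|\frac{k_j(z,\zeta)}{z-\zeta}\right|
\]
converges uniformly on compact subsets of $\Omega^\star=\Omega\setminus\bigcup_jD(a_j,3r_j/4)$. Suppose also that $V\in\cH(\Omega)$ and $v_j\in\C$ satisfy
\begin{equation}\label{eq:hyp}
|V(z)-v_j(z-a_j)|+S(z)\le\frac{r_j|v_j|}{400},\quad z\in\partial D_j,
\end{equation}
for all $j$. Then there is $A\in\cH(\Omega)$ such that \eqref{eq:de} has a solution $f$ with exactly $N_j$ zeros in each $D(a_j,r_j/2)$, no other zeros, and
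\[
|f'/f|\le|V|+S\quad\text{on }\Omega^\star.
\]
\end{proposition}

\begin{proof}
Put $T_j=r_j^2|v_j|$. Since $k_j(a_j,a_j)=1$, the maximum principle gives $\max_{\partial D_j}S\ge N_j/(2r_j)$. Hence $N_j\le T_j/200$ by \eqref{eq:hyp}. Choose $c_j\in\C$ with $|c_j|=r_j$ and $c_j^2v_j=-T_j$, and use the coordinate $x$ given by $z=a_j+c_jx$ in $D_j$.

Let $\mathcal P_j$ be the set of monic polynomials in $x$ of degree $N_j$ whose zeros lie in $|x|<1/2$. It is a bounded open subset of $\C^{N_j}$, and each polynomial on its boundary has a zero on $|x|=1/2$. Given $P_j\in\overline{\mathcal P_j}$ for all $j$, let $Z_j$ be the zeros of $P_j$ in the variable $z$, listed with multiplicities. Define
\[
u(z)=V(z)+\sum_j\sum_{\zeta\in Z_j}\frac{k_j(z,\zeta)}{z-\zeta}.
\]
This function is meromorphic in $\Omega$, and
\[
c_j\,u(a_j+c_jx)=\frac{P_j'(x)}{P_j(x)}+U_j(x),
\]
where $U_j$ is analytic in $|x|\le2$ and depends on all the polynomials. By \eqref{eq:hyp},
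\begin{equation}\label{eq:U}
|U_j(x)+T_jx|\le\frac{T_j}{400}+\frac{2N_j}3\le\frac{T_j}{100}
\end{equation}
on $|x|=2$, and hence on $|x|\le2$.

For $G$ analytic in $|x|\le2$ and $P\in\overline{\mathcal P_j}$, let
\[
\rem(G,P)(x)=\frac1{2\pi i}\int_{|y|=1}\frac{G(y)}{P(y)}\,\frac{P(y)-P(x)}{y-x}\,dy.
\]
This is the unique polynomial of degree less than $N_j$ for which $(G-\rem(G,P))/P$ has no poles, and it depends continuously on $G$ and $P$. We claim that the polynomials can be chosen so that
\begin{equation}\label{eq:rem}
\rem(P_j''+2U_jP_j',\,P_j)=0\quad\text{for all }j.
\end{equation}

Assume first that there are finitely many discs, and let $\mathcal P=\prod_j\mathcal P_j$. For $0\le t\le1$ put $U_j^t(x)=tU_j(x)-(1-t)T_jx$, and define
\[
\Phi_t\colon\overline{\mathcal P}\to\C^{\sum N_j},\qquad
\Phi_t\big((P_j)_j\big)=\big(\rem(P_j''+2U_j^tP_j',\,P_j)\big)_j.
\]
This is a continuous homotopy. Each $U_j^t$ satisfies \eqref{eq:U}, so $\Phi_t$ has no zero on $\partial\mathcal P$ by Lemma~\ref{le:apriori}. The $j$th component of $\Phi_0$ is
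\[
P_j''-2T_jxP_j'+2T_jN_jP_j.
\]
This is an affine function of the coefficients of $P_j$. Its linear part is triangular, with non-zero diagonal entries $2T_j(N_j-i)$, $0\le i<N_j$. Its only zero is the monic multiple of $H_{N_j}(\sqrt{T_j}\,x)$, where $H_N$ is the Hermite polynomial. The zeros of $H_N$ have modulus less than $\sqrt{2N+1}$ \cite[Chapter~VI]{Sz}, so this polynomial belongs to $\mathcal P_j$. Therefore $\Phi_0$ has non-zero Brouwer degree on $\mathcal P$ at the origin. By homotopy invariance so does $\Phi_1$, and \eqref{eq:rem} has a solution.

If there are infinitely many discs, we solve the problem for the first $J$ of them. By a diagonal argument, each $P_j$ converges as $J\to\infty$ along a subsequence. By the assumption on $S$, each $U_j$ then converges uniformly on $|x|=2$, and hence on $|x|\le2$, to the function associated with the limit polynomials. Thus \eqref{eq:rem} holds in the limit.

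Now \eqref{eq:rem} says that $A=-(u'+u^2)$ has no poles. By Lemma~\ref{le:apriori}, the function $u$ has exactly $N_j$ poles in $D(a_j,r_j/2)$, all with residue one. It has no other poles. Hence $u=f'/f$ for some $f\in\cH(\Omega)$, and this $f$ has the required properties.
\end{proof}

We collect some properties of the kernels. Clearly
\[
K_{\mu,\nu}K_{\mu',\nu'}=K_{\mu+\mu',\nu+\nu'},\qquad K_{\mu,\nu}(z,\zeta)=K_{\nu,\mu}(\zeta,z),
\]
and $K_{\mu,\nu}$ is bounded if $\mu,\nu\ge0$. Moving either variable by a bounded hyperbolic distance changes $K_{\mu,\nu}$ by a bounded factor. Since $|1-\overline\zeta z|\le|1-\overline\zeta w|+|1-\overline wz|$, we have
\[
\frac{|1-\overline\zeta z|}{|1-\overline\zeta w|}\le\frac{4\,|1-\overline wz|}{1-|w|^2},
\]
and therefore
\begin{equation}\label{eq:submult}
K_{\mu,\nu}(z,w)\,K_{\mu,\nu}(w,\zeta)\le4^{\mu+\nu}K_{\mu,\nu}(z,\zeta),\quad\mu+\nu\ge0.
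\end{equation}
Finally, if $\{a_j\}$ is separated, $\mu>0$ and $\nu>1$, then
\begin{equation}\label{eq:FR}
\sum_jK_{\mu,\nu}(z,a_j)\lesssim\int_\D\frac{K_{\mu,\nu}(z,\zeta)}{(1-|\zeta|^2)^2}\,dm(\zeta)\lesssim1,\quad z\in\D,
\end{equation}
by the standard estimate \cite[Theorem~1.7]{HKZ}.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\beta=\sigma/3$ and $b=\sqrt{2\pi/\beta}$. Let $\Gamma$ be the image of $\{e^{bj}(bk+i):j,k\in\Z\}$ under a conformal map of the upper half-plane onto $\D$. This sequence is separated. By a result of Seip \cite[pp.~214--215]{Seip}, also recalled in \cite{G}, there is $g\in\cH(\D)$ such that
\begin{equation}\label{eq:g}
(1-|z|^2)^\beta|g(z)|\simeq\inf_{a\in\Gamma}\left|\frac{z-a}{1-\overline az}\right|,\quad z\in\D.
\end{equation}
In particular, $|g'(a)|\simeq(1-|a|^2)^{-\beta-1}$ for $a\in\Gamma$. From any point of the half-plane we reach the lattice by a vertical and a horizontal move, each of hyperbolic length at most $b/2$. Thus each $z_n$ can be assigned to a point of $\Gamma$ within distance $b=\sqrt{6\pi/\sigma}$.

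Let $a_j$ be the points of $\Gamma$ to which at least one $z_n$ is assigned, and let $N_j$ be the number of points assigned to $a_j$. Then
\[
\omega(z)\simeq\sum_jN_jK_{1-\sigma,s}(z,a_j).
\]
Fix an integer $m\ge s+1$. A small constant $\delta$ and a large constant $L$ will be chosen later. Until then, the comparison constants depend only on $\sigma$ and $s$. Define
\[
v_j=\frac{L\,\omega(a_j)}{(1-|a_j|^2)^2},\qquad
V(z)=\sum_jv_j\,\frac{g(z)^2}{g'(a_j)^2(z-a_j)}\left(\frac{1-|a_j|^2}{1-\overline a_jz}\right)^m.
\]
By \eqref{eq:g}, $|g(z)|^2/|z-a_j|\lesssim(1-|z|^2)^{-2\beta}/|1-\overline a_jz|$. By \eqref{eq:submult}, $K_{1-\sigma,s}(z,a_j)\,\omega(a_j)\lesssim\omega(z)$. Hence \eqref{eq:FR} gives
\begin{equation}\label{eq:V}
\begin{split}
(1-|z|^2)|V(z)|&\lesssim L\sum_j\omega(a_j)K_{1-2\beta,\,2\beta+m}(z,a_j)\\
&\lesssim L\,\omega(z)\sum_jK_{\sigma-2\beta,\,2\beta+m-s}(z,a_j)\lesssim L\,\omega(z).
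\end{split}
\end{equation}
These estimates also show that the series converges locally uniformly. So $V\in\cH(\D)$, $V(a_j)=0$ and $V'(a_j)=v_j$.

We apply Proposition~\ref{pr:split} with
\[
r_j=\delta(1-|a_j|^2),\qquad k_j(z,\zeta)=\left(\frac{1-\overline a_j\zeta}{1-\overline a_jz}\right)^m.
\]
For small $\delta$ the closed discs $\overline{D_j}$ are pairwise disjoint and lie in $\D$. If $|\zeta-a_j|\le r_j/2$ and $z\in\Omega^\star$, then $|z-\zeta|\ge|z-a_j|/3\gtrsim\delta|1-\overline a_jz|$. Since $K_{1,m}\lesssim K_{1-\sigma,s}$, it follows that
\begin{equation}\label{eq:S}
(1-|z|^2)S(z)\lesssim\frac1\delta\sum_jN_jK_{1,m}(z,a_j)\lesssim\frac{\omega(z)}\delta,\quad z\in\Omega^\star,
\end{equation}
and the convergence is uniform on compact sets.

By \eqref{eq:V}, we have $|V|\lesssim v_j(1-|a_j|^2)$ on $D(a_j,(1-|a_j|)/2)$. Taylor's formula and \eqref{eq:S} now yield
\[
|V(z)-v_j(z-a_j)|+S(z)\lesssim\Big(\delta+\frac1{\delta^2L}\Big)\,r_jv_j,\quad z\in\partial D_j.
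\]
Choose first $\delta$ and then $L$, depending only on $\sigma$ and $s$, so that \eqref{eq:hyp} holds. As $\sqrt{6\pi}<5$, we may take $\delta$ so small that $b+d(a_j,\zeta)\le5/\sqrt\sigma$ for $\zeta\in D_j$. The zero-sequence of the solution $f$ given by Proposition~\ref{pr:split} is then a $5/\sqrt\sigma$-perturbation of $\Lambda$.

It remains to estimate $A=-(u'+u^2)$, where $u=f'/f$. By \eqref{eq:V} and \eqref{eq:S}, $(1-|z|^2)|u(z)|\lesssim\omega(z)$ on $\Omega^\star$. If $z\notin\bigcup_jD(a_j,r_j)$, then $\Omega^\star$ contains a disc centered at $z$ with radius comparable to $1-|z|$. Cauchy's estimate gives $(1-|z|^2)^2|u'(z)|\lesssim\omega(z)$, and \eqref{eq:main} follows for such $z$. It extends to the discs $D(a_j,r_j)$ by the maximum principle, because both $\omega$ and $1-|z|$ are comparable to constants on each of them.
\end{proof}

For the necessity parts of Theorem~\ref{th:desc}, define
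\[
\cM(z)=\max_{d(\zeta,z)\le3}(1-|\zeta|^2)|A(\zeta)|^{1/2},\qquad\cM(Q)=\sup_{z\in Q}\cM(z).
\]
The following lemma rests on known ideas. The first part is a standard use of Jensen's formula. The second uses the argument of Nehari \cite{N} along hyperbolic segments, in the spirit of \cite{GN}.

\begin{lemma}\label{le:count}
Let $\Lambda=\{z_n\}$ be the zero-sequence of a non-trivial solution of \eqref{eq:de} with $A\in\cH(\D)$. Then $N(Q)\lesssim1+\cM(Q)$, with an absolute constant. Moreover, for each $\gamma>0$,
\[
\sum_{\cM(z_n)<1}(1-|z_n|)^\gamma\lesssim1+\sum_{\cM(Q)\ge1}\ell(Q)^\gamma.
\]
\end{lemma}

\begin{proof}
For the first assertion, it suffices by conformal invariance to show that $f$ has $\lesssim1+\cM(0)$ zeros in $|z|\le1/2$. On $|z|\le0.9$ we have $|A|\le\lambda^2$, where $\lambda=6(1+\cM(0))$. Gronwall's inequality, applied to $|f|+|f'|/\lambda$, gives $|f|\le e^\lambda(|f(0)|+|f'(0)|)$ there. By Cauchy's estimate, $|f(z_0)|\ge(|f(0)|+|f'(0)|)/11$ for some $|z_0|\le0.1$. Jensen's formula in $D(z_0,0.8)$ bounds the number of zeros in $|z|\le1/2$ by $(\lambda+\log11)/\log(4/3)$.

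Next, the hyperbolic segment between any two zeros contains a point where $(1-|z|^2)^2|A(z)|>1$. To see this, we may assume that the zeros are consecutive zeros $x_1<x_2$ on the real axis. Between them, $h=|f|$ satisfies $h''\ge-|A|h$. If $|A(x)|\le(1-x^2)^{-2}$ there and $y=\sqrt{1-x^2}$, then $h'y-hy'$ is non-decreasing. This is impossible, as it is positive near $x_1$ and negative near $x_2$.

For each zero $z_n$ with $\cM(z_n)<1$, let $\zeta_n$ be the point of $[0,z_n]$ nearest to $z_n$ at which $\cM=1$. If there is no such point, let $\zeta_n=0$. Then $\cM\le1$ on $[\zeta_n,z_n]$. Suppose that $d(\zeta_n,\zeta_k)\le1$ for some $n\ne k$. Each side of a hyperbolic triangle lies within distance $1$ of the union of the other two. Hence the hyperbolic segment from $z_n$ to $z_k$ lies within distance $3$ of $[\zeta_n,z_n]\cup[\zeta_k,z_k]$. So $(1-|z|^2)^2|A(z)|\le1$ on that segment, which is a contradiction.

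Thus each $Q$ contains boundedly many of the points $\zeta_n$, and all but at most one of these points lie in rectangles with $\cM(Q)\ge1$. Since $1-|z_n|\le1-|\zeta_n|$, the second assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:desc}]
The conditions on $N(Q)$ are invariant under bounded perturbations. To prove their necessity, we may therefore assume that $\Lambda$ itself is a zero-sequence. In (a) and (b) the claim is then immediate from Lemma~\ref{le:count}.

In (c), put $\gamma=\alpha+2-2p>0$. The subharmonicity of $|A|^p$ gives
\[
\sum_Q\cM(Q)^{2p}\ell(Q)^\gamma\lesssim\int_\D|A(z)|^p(1-|z|^2)^\alpha\,dm(z)<\infty.
\]
If $\cM(Q)\ge1$, then $N(Q)^{2p}\lesssim\cM(Q)^{2p}$. If $\cM(Q)<1$, then $N(Q)$ is a bounded integer, so $N(Q)^{2p}\lesssim N(Q)$. The sum over the latter rectangles is finite by the second part of Lemma~\ref{le:count}.

For the sufficiency, choose points $z_Q\in Q$ which form a separated sequence. In Theorem~\ref{th:main} we have
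\[
\omega(z)\simeq\sum_QN(Q)K_{1-\sigma,s}(z,z_Q).
\]
Note that the hypothesis of that theorem is equivalent to $\omega(0)<\infty$.

(a) By the doubling condition, there is $\beta\ge0$ such that $\psi(|\zeta|)\lesssim\psi(|z|)K_{0,-\beta}(z,\zeta)$ for all $z,\zeta\in\D$. Take $\sigma=1/2$ and $s>\beta+1$. Then \eqref{eq:FR} gives $\omega(z)\lesssim\psi(|z|)$, and Theorem~\ref{th:main} applies.

(b) Take $\beta=\alpha/2-1$, $\sigma=2\alpha/5$ and $s=\alpha$. By \eqref{eq:FR},
\[
(1-|z|^2)^\beta\omega(z)\lesssim\sum_QK_{\alpha/10,\,\alpha/2+1}(z,z_Q)\lesssim1.
\]
Hence $A\in H^\infty_\alpha$ in Theorem~\ref{th:main}, and $5/\sqrt\sigma<8/\sqrt\alpha$.

(c) Since $p+\gamma>1$, there is $0<\sigma<1$ with $p(1-\sigma)+\gamma>1$. Take $s>1+\gamma/p$. By \eqref{eq:main}, and since $N(Q)^p\le N(Q)^{2p}$, it suffices to prove that
\begin{equation}\label{eq:schur}
\sum_Q\omega(z_Q)^q\ell(Q)^\gamma\lesssim\sum_QN(Q)^q\ell(Q)^\gamma,\quad q\in\{p,2p\}.
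\end{equation}
Put $x_Q=N(Q)\ell(Q)^{\gamma/q}$, $\mu=1-\sigma+\gamma/q$ and $\nu=s-\gamma/q$. Then $q\mu>1$, $\nu>1$, and
\[
\omega(z_{Q'})\,\ell(Q')^{\gamma/q}\simeq\sum_QK_{\mu,\nu}(z_{Q'},z_Q)\,x_Q.
\]
If $q\le1$, then the $q$th power of this sum is at most $\sum_QK_{q\mu,q\nu}(z_{Q'},z_Q)\,x_Q^q$. If $q>1$, choose $\varepsilon>0$ with $q(\mu-\varepsilon)>1$, and write $K_{\mu,\nu}=K_{\varepsilon,1}K_{\mu-\varepsilon,\nu-1}$. By H\"older's inequality and \eqref{eq:FR}, the $q$th power is
\[
\lesssim\sum_QK_{q(\mu-\varepsilon),\,q(\nu-1)}(z_{Q'},z_Q)\,x_Q^q.
\]
In both cases we sum over $Q'$ and use \eqref{eq:FR} with the variables interchanged. This gives \eqref{eq:schur}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:classical}]
Part (a) is Theorem~\ref{th:desc}(b) for $\alpha=2$. In (b), the necessity holds because bounded perturbations preserve the Blaschke condition. The sufficiency follows from Theorem~\ref{th:desc}(c) with $p=1/2$ and $\alpha=0$, together with Pommerenke's theorem. Here we may take $\sigma=3/4$, so that $5/\sqrt\sigma<6$. The condition in (c) means that $N(Q)\lesssim\ell(Q)^{-k}$ for some $k$. Hence (c) follows from Theorem~\ref{th:desc}(b) with $\alpha$ large.
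\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:sharp}]
Suppose that the assertion fails. Then there is a sequence of pairs $(\alpha,\delta)$, with $\alpha\ge2$ and $\alpha\delta^2\to0$, such that a maximal $\delta$-separated set has a $\delta/3$-perturbation which is a zero-sequence for some $A\in H^\infty_\alpha$. All limits below are taken along this sequence.

Since $A\not\equiv0$, the function $(1-|z|^2)^{2\alpha}|A(z)|$ attains a positive maximum at some $a\in\D$. Let $\varphi(x)=(x+a)/(1+\overline ax)$ and $B=(A\circ\varphi)(\varphi')^2$. The function
\[
G(x)=\frac{B(x)}{B(0)}\,(1+\overline ax)^{4-4\alpha}
\]
satisfies $G(0)=1$ and $|G(x)|\le(1-|x|^2)^{-2\alpha}$. By the Schwarz lemma, $G(x)=1+O(\sqrt\alpha\,|x|)$ for $|x|\le(2\alpha)^{-1/2}$.

Now substitute $x=\delta y/2$ and rotate the $y$-plane. We obtain an equation $F''+bF=0$ in which
\[
b(y)=b(0)\,e^{\mu y}\,(1+o(1)),\quad|y|\le K,
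\]
uniformly, for each fixed $K>10$. The numbers $b(0)\ne0$ and $\mu\ge0$ vary along the sequence. Eventually the zeros of $F$ in $|y|\le K$ have mutual distances at least $1/4$, and every disc of radius $2$ contained in $|y|\le K$ contains one of them.

If $y_0$ is a zero with $|y_0|\le K-1$, then eventually $|b(y_0)|\le C_0(1+\mu)^2$, where $C_0$ is a sufficiently large absolute constant. Otherwise $b/b(y_0)$ would be close to one on the disc $|y-y_0|\le4|b(y_0)|^{-1/2}$, whose radius is less than $1/4$. A multiple of $F$ would then be close to $\sin(b(y_0)^{1/2}(y-y_0))$ on this disc, and would have a second zero in it by Rouch\'e's theorem. On the other hand, every disc of radius $5$ in $|y|\le K$ contains two zeros. By Nehari's theorem \cite{N}, it contains a point where $|b|\ge1/25$.

We apply the first observation near $y=K-5$ and the second near $y=5-K$. This gives $e^{\mu(2K-17)}\le C(1+\mu)^2\le Ce^{2\mu}$ with an absolute constant $C$. As $K$ is arbitrary, $\mu\to0$. Hence $b/b(0)\to1$ locally uniformly.

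Choose $\theta$ with $e^{2i\theta}b(0)<0$, and choose zeros within distance $2$ of the two points $\pm20e^{i\theta}$. By \eqref{eq:convex}, $|F|^2$ is eventually convex on the segment joining these zeros. Thus $F\equiv0$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:plane}]
Gronwall's inequality gives $\log M(r,f)\le r(1+M(r,A)^{1/2})+O(1)$. The converse assertion follows from this and Jensen's formula for the radii $r$ and $(1+\varepsilon)r$, by letting $\varepsilon\to0$.

For the construction, let $R_k=(k^2/(2\rho\tau))^{1/\rho}$ and
\[
g(z)=\prod_{k=1}^\infty\big(1-(z/R_k)^k\big).
\]
If $\kappa=(2\rho\tau r^\rho)^{1/2}$, then $(r/R_k)^k=\exp\big(\frac2\rho k\log\frac\kappa k\big)$, and
\[
\sum_{k\le\kappa}\frac2\rho\,k\log\frac\kappa k=(1+o(1))\frac{\kappa^2}{2\rho}=(\tau+o(1))r^\rho.
\]
Moreover, $k\log(k/\kappa)\ge k-\kappa$ for $k>\kappa$. When $\kappa$ is an integer, we also have $k\log(\kappa/k)\ge\log2$ for $k<\kappa$. Estimating the factors of $g$ one by one, we conclude that
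\begin{equation}\label{eq:gplane}
\log M(r,g)\le(\tau+o(1))r^\rho,\qquad\log|g'(a)|\ge(\tau-o(1))|a|^\rho,
\end{equation}
where $a$ runs over the zeros of $g$.

Both $R_{k+1}-R_k$ and $R_k/k$ are comparable to $R_k^{1-\rho/2}$. Hence each zero $a$ is at distance $\gtrsim|a|^{1-\rho/2}$ from the other zeros, and each $z_n$ can be assigned to a zero of $g$ at distance $\lesssim(1+|z_n|)^{1-\rho/2}$. Let $a_j$ be the zeros which are used, and let $N_j$ be the number of points assigned to $a_j$. By the hypothesis, there is $0<\varepsilon<\tau/5$ such that $N_j\lesssim\exp((\tau-5\varepsilon)|a_j|^\rho)$.

We apply Proposition~\ref{pr:split} with $V=Lg$, $v_j=Lg'(a_j)$ and
\[
r_j=\delta e^{-\varepsilon|a_j|^\rho},\qquad k_j(z,\zeta)=(z/\zeta)^{m_j},\qquad m_j=\big\lceil\rho(\tau-3\varepsilon)|a_j|^\rho\big\rceil.
\]
For small $\delta$ the closed discs $\overline{D_j}$ are pairwise disjoint and omit the origin. By \eqref{eq:gplane}, $|g|\lesssim e^{\varepsilon|a_j|^\rho}|g'(a_j)|$ on $D(a_j,1)$. Therefore
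\[
|V(z)-v_j(z-a_j)|\lesssim\delta\,r_j|v_j|,\quad z\in\partial D_j.
\]
Fix $\delta$ so small that the left-hand side is at most $r_j|v_j|/800$.

Since $m_jr_j/|a_j|$ is bounded and $\rho\log x\le x^\rho-1$ for $x>0$, we have
\[
|k_j(z,\zeta)|\lesssim(1+|z|)\exp\big((\tau-3\varepsilon)(|z|^\rho-|a_j|^\rho)\big),\quad|\zeta-a_j|\le r_j/2.
\]
For $z\in\Omega^\star$ we also have $|z-\zeta|\ge r_j/4$, and so
\[
S(z)\lesssim(1+|z|)\,e^{(\tau-3\varepsilon)|z|^\rho}\sum_je^{-\varepsilon|a_j|^\rho}\lesssim e^{(\tau-2\varepsilon)|z|^\rho}.
\]
By \eqref{eq:gplane}, $r_j|v_j|\gtrsim L\,e^{(\tau-2\varepsilon)|a_j|^\rho}$. Hence \eqref{eq:hyp} holds if $L$ is large enough, and we obtain a solution $f$ whose zeros are placed as required.

Finally, $u=f'/f$ satisfies $|u(z)|\le\exp((\tau+o(1))|z|^\rho)$ on $\Omega^\star$. If $z\notin\bigcup_jD(a_j,r_j)$, then $\Omega^\star$ contains the disc of radius $(\delta/4)\exp(-\varepsilon(|z|+1)^\rho)$ centered at $z$. By Cauchy's estimate,
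\[
|A(z)|\le|u'(z)|+|u(z)|^2\le\exp\big((2\tau+o(1))|z|^\rho\big)
\]
for such $z$. The maximum principle extends this bound to the discs $D(a_j,r_j)$, which proves \eqref{eq:type}.
\end{proof}

\end{document}
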